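# High-Precision SimRank Requires Quadratic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Personalized PageRank can be computed to error $\varepsilon$ in $O(m\log\frac1\varepsilon)$ time on a graph with $n$ nodes and $m$ edges. No such algorithm is known for SimRank. This paper shows that none exists under the Orthogonal Vectors (OV) Hypothesis. For every $\theta>0$ there is a $C$ such that computing **one** SimRank value to error $n^{-C}$ cannot be done in $O(n^{2-\theta})$ time, even when all in- and out-degrees are at most two. On sparse graphs, the classical power method for **all** pairs is therefore optimal for a single pair, up to $n^{o(1)}$ factors.

The proof reduces OV to the trace of a product of constantly many sparse matrices. It also gives quadratic lower bounds for counting closed walks, and for high-precision eigenvalues, effective resistances and spanning-tree counts.

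We complement the lower bound with a single-source algorithm that runs in $\tilde O(m+m^{3/4}/\sqrt\varepsilon)$ time on every graph and source. It improves the $\tilde O(m+1/\varepsilon^2)$ bound of ExactSim.

## 1 Introduction

*SimRank* [11] scores two nodes of a directed graph $G=(V,E)$ by the similarity of their in-neighbors. Fix a rational decay factor $c\in(0,1)$, and let $\mathcal I(u)$ be the set of in-neighbors of $u$. Then $s(u,u)=1$, and for $u\ne v$,

$$s(u,v)=\frac{c}{|\mathcal I(u)|\,|\mathcal I(v)|}\sum_{u'\in\mathcal I(u)}\sum_{v'\in\mathcal I(v)}s(u',v'),\tag{1}$$

with $s(u,v)=0$ if either set is empty.

**Definition 1 (Queries).** A *single-pair query* $(u,v,\varepsilon)$ asks for $s(u,v)$ within additive error $\varepsilon$. A *single-source query* $(u,\varepsilon)$ asks for this for all $v$ simultaneously. The answer must be correct with probability at least $1-\delta$. In the lower bounds, $\delta=1/3$.

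**Table 1.** Worst-case time for one single-source query, including preprocessing.

| Algorithm | Time | For $m=O(n)$, $\varepsilon=1/n$ |
|---|---|---|
| Power method [11, 13] | $O(mn\log\frac1\varepsilon)$ | $\tilde O(n^2)$ |
| SLING [19], PRSim [22] | $\tilde O(m/\varepsilon+n/\varepsilon^2)$ | $\tilde O(n^3)$ |
| ExactSim [21] | $\tilde O(m+1/\varepsilon^2)$ | $\tilde O(n^2)$ |
| **Theorem 3** | $\tilde O(m+m^{3/4}/\sqrt\varepsilon)$ | $\tilde O(n^{5/4})$ |

**Motivations.** Wei et al. [22] designed PRSim, whose average query time on power-law graphs is sublinear in $n$. They asked what makes SimRank hard, and conjectured that the answer is the power-law exponent $\gamma$ of the out-degrees. They also noted that ground truth was out of reach on large graphs. ExactSim [21] addressed that problem, but it still draws on the order of $1/\varepsilon^2$ samples. The known methods that depend only logarithmically on $1/\varepsilon$ take time of order $mn$.

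This leaves a basic question. Can SimRank be computed to high precision in near-linear time, or at least in subquadratic time on sparse graphs?

**Our contributions.**

(1) We answer the question negatively under the OV Hypothesis, already for a single pair (Theorem 1). The bound also holds for a random source and for every $\gamma>1$ (Corollary 1), so the degree distribution does not govern hardness at high precision. For running times of the form $n^{2-\theta}\log^{O(1)}\frac1\varepsilon$, a much weaker assumption suffices. Any such algorithm would beat exhaustive search by an exponential factor for satisfiability of branching programs of subexponential size. To our knowledge, these are the first superlinear lower bounds for single-pair SimRank.

(2) The main step is a reduction of independent interest (Lemma 2). It encodes a search over $N^2$ pairs in the trace of a product of sparse matrices of dimension close to $N$. Consequently, several basic spectral quantities of sparse undirected graphs need quadratic time at high precision (Theorem 2). Earlier lower bounds for them came from triangle detection [15, 9], which is solvable in $O(m^{3/2})$ time.

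(3) We show that the $1/\varepsilon^2$ term can be beaten on every graph (Theorem 3). On sparse graphs the new algorithm is subquadratic for $\varepsilon\ge n^{-5/2+\theta}$. The earlier bounds in Table 1 are subquadratic only for $\varepsilon\gg1/n$.

## 2 Preliminaries

We assume $m\ge n$ in upper bounds. The notation $\tilde O$ hides polylogarithmic factors in the input size, $1/\varepsilon$ and $1/\delta$. Lower bounds concern randomized word-RAM algorithms. Upper bounds count arithmetic operations.

**Table 2.** Frequently used notation.

| Notation | Description |
|---|---|
| $P$ | $P(v,x)=1/\lvert\mathcal I(v)\rvert$ if $x\in\mathcal I(v)$, and $0$ otherwise |
| $\pi(w)$ | reverse PageRank, $\frac{1-\sqrt c}{n}\sum_{\ell\ge0}c^{\ell/2}\sum_uP^\ell(u,w)$ |
| $\eta(w)$ | last-meeting probability, $1-c\sum_{x,y}P(w,x)P(w,y)s(x,y)$ |
| $e_x$, $\mathbf 1$ | a standard basis vector, and the all-ones vector |

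**SimRank and walks.** A *walk* moves to a uniformly random in-neighbor at each step, and dies if there is none. Let $\tau$ be the first time at which independent walks from $u$ and $v$ occupy the same node, with $\tau=\infty$ if they never do. Then [11]

$$s(u,v)=\mathrm E[c^\tau].\tag{2}$$

**Hardness assumptions.** In *OV*, we are given $x_1,\dots,x_N,y_1,\dots,y_N\in\{0,1\}^d$ and must decide whether $\langle x_i,y_j\rangle=0$ for some $i,j$. *BP-Pair* [2] replaces orthogonality by acceptance of $(x_i,y_j)$ by a given deterministic branching program with $\sigma$ nodes.

- **OV Hypothesis** (see [23, 10]). For every $\theta>0$ there is a $\kappa$ such that OV with $d=\kappa\log N$ has no $O(N^{2-\theta})$-time algorithm.
- **$k$-Cycle Hypothesis** [4]. For every $\theta>0$ there is a $k$ such that detecting a directed $k$-cycle in an $m$-edge graph has no $O(m^{2-\theta})$-time algorithm.

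The Exponential Time Hypothesis, and with it its strong form SETH, was reported false in October 2026 [16, 8]. We use neither. To our knowledge the two hypotheses above remain open, and no $N^{2-\theta}\sigma^{O(1)}$-time algorithm for BP-Pair is known. The reductions below are unconditional.

## 3 The Quadratic Lower Bound

We pass from OV to a sum over pairs, then to one trace, and finally to SimRank. All proofs are in Appendix B.

### 3.1 Pairs and Matrix Products

**Definition 2 (Pair sum).** An instance with $r$ rounds and width $\sigma$ consists of 0/1 matrices $A_t(i),B_t(i)$ of size $\sigma\times\sigma$, for $t\in[r]$ and $i\in[N]$, such that every

$$f(i,j)=\operatorname{tr}\big(A_1(i)B_1(j)\cdots A_r(i)B_r(j)\big)$$

is $0$ or $1$. Its value is $\Phi=\sum_{i,j}f(i,j)$.

**Lemma 1.** *For any integer $b\ge1$, the number of orthogonal pairs of an OV instance is a pair sum with $\lceil d/b\rceil$ rounds and width $2^b$. The number of accepted pairs of a BP-Pair instance is a pair sum with $\sigma$ rounds and width $\sigma$. Both instances can be written down in $\tilde O(Nr\sigma^2)$ time, where $r$ and $\sigma$ are their rounds and width.*

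### 3.2 From a Pair Sum to a Single Trace

The obstacle is that a matrix of dimension about $N$ can remember $i$ or $j$, but not both. We therefore remember neither, and choose both indices afresh in every round. Each choice of $i$ is recorded as a shift, and each choice of $j$ as a phase, acting on the same space. The trace cancels every term whose shifts or phases do not sum to zero. A convex encoding ensures that they sum to zero only when all rounds made the same choices.

Fix a constant integer $h\ge3$. By adding a round of identity matrices if necessary, assume that $r$ is odd.

**Encoding.** Let $g=\lceil(hN)^{1/(h-2)}\rceil$. Following Behrend [6], choose distinct vectors $\phi(1),\dots,\phi(N)\in\{0,\dots,g-1\}^h$ of equal Euclidean norm.

**Arithmetic.** Choose a prime $p$ with $rg<p\le2rg$, and put $q=p-1$. Let $Q=p^a$ be the least power of $p$ exceeding $N^2$. Take a primitive root $\omega_0$ modulo $p$, and put $\omega=\omega_0^{p^{a-1}}\bmod Q$. All matrices in this subsection are over $\mathbb Z_Q$.

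**Shifts and phases.** For $x,y\in\mathbb Z_q^h$, define matrices indexed by $\mathbb Z_q^h$ by

$$X_xe_\xi=e_{\xi+x},\qquad Z_ye_\xi=\omega^{\langle y,\xi\rangle}e_\xi .$$

Set

$$\mathbf A_t=\sum_iX_{\phi(i)}\otimes A_t(i),\qquad \mathbf B_t=\sum_jZ_{\phi(j)}\otimes B_t(j),$$

$$\mathbf A_*=\sum_iX_{-r\phi(i)}\otimes I,\qquad \mathbf B_*=\sum_jZ_{-r\phi(j)}\otimes I .$$

With $t_0=(r+1)/2$, the product we need is

$$\Pi=\Big(\prod_{t=1}^{t_0}\mathbf A_t\mathbf B_t\Big)\,\mathbf B_*\,\Big(\prod_{t=t_0+1}^{r}\mathbf A_t\mathbf B_t\Big)\,\mathbf A_* .\tag{3}$$

Placing $\mathbf B_*$ in the middle makes the commutation phases cancel. The $\mathbf B$ matrices are block diagonal. The $\mathbf A$ matrices are convolutions, so the Fourier transform splits them into sparse factors.

**Lemma 2.** *Let $J=\sigma^2r^{h+2}N^{1+3/(h-2)}$. We have $\operatorname{tr}\Pi\equiv q^h\Phi\pmod Q$, and this residue determines $\Phi$. In $\tilde O(J)$ time one can write $\Pi=M_1\cdots M_K$ over $\mathbb Z_Q$, where $K=O(r)$, the factors have dimension $W\ge N$, and both $KW$ and the total number of nonzero entries are $O(J)$.*

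We regard the entries of these factors as integers in $[0,Q)$. Computing the integer trace of their product then solves the pair sum.

### 3.3 From a Trace to SimRank

Two walks that have met cannot have their first meeting later. The next lemma uses this rule to remove the diagonal from the sum of the entries of a matrix.

**Lemma 3.** *Let $M_1,\dots,M_K$ be $W\times W$ matrices with integer entries in $[0,2^\beta)$ and at most $J$ nonzero entries in total, where $W\le2^\beta$. Put $M=M_1\cdots M_K$ and $\Lambda=4\beta K$. In $\tilde O(\beta(J+KW))$ time one can build two acyclic graphs $G_0,G_1$ on the same $n$ nodes, and nodes $u,v$, such that all in- and out-degrees are at most two, $W\le n=O(\beta(J+KW))$, and*

$$s_{G_1}(u,v)-s_{G_0}(u,v)=\frac{c^{\beta+\Lambda+2}}{2^{2\beta+\Lambda+1}}\,\big(\mathbf 1^\top M\mathbf 1-\operatorname{tr}M\big).\tag{4}$$

*Hence $\operatorname{tr}M$ can be computed exactly from two single-pair queries with $\varepsilon=2^{-O(\beta K)}$, using $(J+W)(\beta K)^{O(1)}$ additional time.*

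### 3.4 Putting Things Together

**Theorem 1.** *Fix $\theta\in(0,1)$, and consider single-pair queries on acyclic graphs whose in- and out-degrees are at most two.*

*(a) If the OV Hypothesis or the $k$-Cycle Hypothesis holds, there is a constant $C$ such that queries with $\varepsilon=n^{-C}$ cannot be answered in $O(n^{2-\theta})$ time.*

*(b) If queries can be answered in $O(n^{2-\theta})\cdot\log^{O(1)}\frac1\varepsilon$ time, then BP-Pair is solvable in $N^{2-\theta/2}\sigma^{O(1)}$ time. In particular, OV is solvable in $N^{2-\theta/2}d^{O(1)}$ time. Moreover, satisfiability of branching programs of size $\sigma$ on $\nu$ variables is decidable in $2^{(1-\theta/4)\nu}\sigma^{O(1)}$ time. This includes CNFs and De Morgan formulas.*

The theorem counts preprocessing and query time together, so it also applies to index-based methods. It survives the favorable assumptions under which PRSim is analyzed.

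**Corollary 1.** *Theorem 1(a) also holds for single-source queries whose expected time is averaged over a uniformly random source, on each of the following classes:*

1. *graphs with degrees at most two and $\max_w\pi(w)=O(1/n)$;*
2. *for any fixed $\gamma>1$, graphs with $O(n)$ edges in which the fraction of nodes with out-degree at least $k$ is $\Theta(k^{-\gamma})$, for all $k$ up to the maximum out-degree.*

Lemma 2 has consequences beyond SimRank.

**Theorem 2.** *Assume the OV Hypothesis. For every $\theta\in(0,1)$ there are constants $K,C$ such that none of the following can be computed in $O(n^{2-\theta})$ time on undirected graphs with $n$ nodes and $O(n)$ edges:*

1. *the number of closed walks of length $K$;*
2. *all adjacency eigenvalues, within $n^{-C}$;*
3. *the effective resistances of all edges, within $n^{-C}$;*
4. *the logarithm of the weighted number of spanning trees, within $n^{-C}$.*

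*In items 3 and 4, the edges have positive integer weights at most $n^C$.*

The exponent two is optimal in item 1, by repeated matrix-vector multiplication, and in item 3, by $n$ calls to a Laplacian solver [18].

## 4 A Faster Algorithm

Theorem 1 shows that a subquadratic algorithm must pay a power of $1/\varepsilon$. This section reduces that power. Throughout, $L=\lceil\log_{1/c}(2/\varepsilon)\rceil$ and $\varepsilon'=(1-c)\varepsilon/2$.

### 4.1 SimRank and Diagonal Errors

For diagonal matrices $D_0,\dots,D_L$, define

$$S_i=\sum_{\ell=0}^ic^\ell P^\ell D_{i-\ell}(P^\ell)^\top,\qquad \Delta_i(w)=S_i(w,w)-1 .$$

Once the $D_i$ are known, Horner's rule computes $S_Le_u$ in $O(mL)$ time. The next lemma shows that only the diagonal entries need to be controlled.

**Lemma 4.** *For all $u,v$ and $i\le L$,*

$$|S_i(u,v)-s(u,v)|\le c^{i+1}+\sum_{\ell=0}^ic^\ell\sum_wP^\ell(u,w)P^\ell(v,w)\,|\Delta_{i-\ell}(w)|.$$

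*If $|\Delta_j(w)|\le1$ for all $w$ and all $j\le i$, then the entries of $D_i$ lie in $[-2,2]$.*

Write $D(x)$ for a diagonal entry, and let $\chi_\ell(w,D)=\sum_xP^\ell(w,x)^2D(x)$. Then

$$S_i(w,w)=D_i(w)+\sum_{\ell=1}^ic^\ell\chi_\ell(w,D_{i-\ell}).\tag{5}$$

Thus we can choose $D_0,D_1,\dots$ in order, provided that we can estimate $\chi_\ell$.

### 4.2 Sampling Collision Probabilities

Fix a threshold $\rho\in(0,1]$, and run a backward search from all targets at once. Set $\Psi_0=I$ and split

$$P\Psi_{\ell-1}=\Psi_\ell+R_\ell\qquad(1\le\ell\le L).$$

The reserve $\Psi_\ell$ keeps the entries that are at least $\rho$, and the residue $R_\ell$ keeps the rest.

**Algorithm 1: Sample$(w,\ell,D)$.**

1. Draw $x$ from $\frac12\big(P^\ell(w,\cdot)+\Psi_\ell(w,\cdot)\big)$. With the remaining probability, return $0$.
2. Independently, run a walk $w_0=w,w_1,\dots,w_{\ell-1}$.
3. Return $2D(x)\sum_{j=1}^\ell R_j(w_{\ell-j},x)$, omitting positions at which the walk is dead.

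**Lemma 5.** *All $\Psi_\ell$ and $R_\ell$ can be computed in $\tilde O(m/\rho)$ time, and every row of $\Psi_\ell$ has at most $1/\rho$ nonzero entries. Algorithm 1 then takes $\tilde O(1)$ time. Its output has mean $\chi_\ell(w,D)-\sum_x\Psi_\ell(w,x)^2D(x)$. If the entries of $D$ lie in $[-2,2]$, the output has absolute value at most $4L\rho$.*

### 4.3 Putting Things Together

**Algorithm 2: Single-source query.**

1. Set $\rho=\min\{1,(m\varepsilon^2)^{1/4}\}$, and compute all $\Psi_\ell,R_\ell$.
2. Compute $\mu(w)=\sum_{\ell=0}^LP^\ell(u,w)$, and set $\varepsilon_w=\min\{1,\varepsilon'/\mu(w)\}$, with $\varepsilon_w=1$ if $\mu(w)=0$.
3. Call $w$ a *hub* if $\mu(w)>\rho$. For each hub, compute the rows $P^\ell(w,\cdot)$ for all $\ell\le L$.
4. Set $D_0=I$. For $i=1,\dots,L$ and each $w$, set $D_i(w)=1-\sum_{\ell=1}^ic^\ell\hat\chi_\ell(w,D_{i-\ell})$. For a hub, $\hat\chi_\ell$ is exact. Otherwise, $\hat\chi_\ell(w,D)$ is $\sum_x\Psi_\ell(w,x)^2D(x)$ plus the mean of
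$$n_w=\Big\lceil\frac{32L^2\rho^2\ln(2nL^2/\delta)}{(1-c)^2\varepsilon_w^2}\Big\rceil$$
fresh samples from Algorithm 1.
5. Return $S_Le_u$.

**Theorem 3.** *On every graph and for every source, Algorithm 2 answers a single-source query in $\tilde O(m+m^{3/4}/\sqrt\varepsilon)$ time.*

*Moreover, in $\tilde O(m+m^{2/3}n^{1/3}/\varepsilon^{2/3})$ time one can build an index of $O(nL)$ numbers with the following properties, which hold together with probability at least $1-\delta$. It answers every single-source query in $O(mL)$ time, and it contains every $\eta(w)$ within error $\varepsilon$.*

By the AM–GM inequality, these two bounds never exceed $\tilde O(m+1/\varepsilon^2)$ and $\tilde O(m+n/\varepsilon^2)$, which are the costs of the corresponding sampling methods [21, 19].

## 5 Related Work

**SimRank algorithms.** The power method is due to Jeh and Widom [11], and Lizorkin et al. [13] reduced its cost per iteration to $O(mn)$. SLING [19], PRSim [22], SimPush [17] and randomized backward search [20] give local or index-based algorithms whose bounds are polynomial in $1/\varepsilon$. ExactSim [21] is closest to Theorem 3.

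Our algorithm borrows linearization from Maehara et al. [14], iteration-dependent diagonals from Yu and McCann [25], and source-dependent accuracy from [22, 21]. The reserve-and-residue identity is that of Banerjee and Lofgren [5]. What is new is sharing one backward search among all collision estimates and balancing it against exact computation at hubs.

**Lower bounds.** Query lower bounds for random-walk probabilities, such as those of Bertram et al. [7], cannot exceed the input size. Musco et al. [15] proved hardness of spectral sums and effective resistances from triangle detection, and Dwaraknath et al. [9] strengthened their results. Our passage from traces to resistances follows [15].

Lincoln, Vassilevska Williams and Williams [12] reduced clique problems to cycle problems in sparse graphs, and observed that no reduction from OV to Shortest Cycle was known. Lemma 2 gives one for *counting* cycles in layered graphs. It relies on cancellation, so it does not apply to detection.

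**Techniques.** Abboud et al. [1] used Behrend's sets to enforce consistency in their reduction from SAT to Subset Sum. The matrices $X_x$ and $Z_y$ are the classical Weyl operators. Włodarczyk [24] used the related matrix representation of Clifford algebras to speed up counting algorithms. Branching programs as a source of hardness come from [2]. We are not aware of an earlier reduction that combines these ideas to store two indices in the space of one.

## 6 Conclusions

Under the OV Hypothesis, the time exponent of high-precision SimRank on sparse graphs is exactly two, for single-pair, single-source and all-pairs queries alike. Unconditionally, single-source queries take subquadratic time for errors down to $n^{-5/2+\theta}$.

Two gaps remain. The constant $C$ in Theorem 1 depends on $\theta$, so the exact trade-off between time and precision is open. Our SimRank lower bound also uses directed graphs, and the undirected case is open. The results are theoretical, and we have not evaluated the algorithm experimentally.

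## A Inequalities

**Hoeffding's inequality.** The mean of $k$ independent samples in $[-B,B]$ differs from its expectation by more than $t$ with probability at most $2\exp(-kt^2/(2B^2))$.

**Median trick.** Suppose an estimate meets an additive error bound with probability at least $1/2+\Omega(1)$. Then the median of $O(\log\frac1\delta)$ independent copies meets it with probability at least $1-\delta$. We apply this implicitly whenever a reduction makes several calls.

## B Proofs

### B.1 Proof of Lemma 1

For OV, pad the vectors with zeros and split the coordinates into groups of size $b$. Let $x_i^t,y_j^t\in\{0,1\}^b$ be the restrictions to group $t$. Index the matrices by $\{0,1\}^b$, and set

$$A_t(i)=e_0e_{x_i^t}^\top,\qquad B_t(j)=\sum_{z:\ \langle z,y_j^t\rangle=0}e_ze_0^\top .$$

The product $A_t(i)B_t(j)$ equals $e_0e_0^\top$ if $\langle x_i^t,y_j^t\rangle=0$, and is zero otherwise. Hence $f(i,j)$ indicates orthogonality.

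For BP-Pair, index the matrices by the nodes of the program, which has one accepting sink. Let $A(i)$ send each node to the first node reached from it under $x_i$, possibly itself, that is a sink or queries the second string. Define $B(j)$ symmetrically. The product $A(i)B(j)$ fixes the sinks and advances every other node by at least one arc. Therefore the $(\mathrm{start},\mathrm{accept})$ entry of $(A(i)B(j))^\sigma$ indicates acceptance.

Use these matrices in all $\sigma$ rounds. Multiply the first on the left by $e_{\rm start}e_{\rm start}^\top$, and the last on the right by $e_{\rm accept}e_{\rm start}^\top$. The trace is then the required entry. ∎

### B.2 Proof of Lemma 2

**The encoding.** The $g^h$ grid vectors have at most $hg^2$ different squared norms. Some norm is therefore shared by at least $g^{h-2}/h\ge N$ vectors, so $\phi$ exists. We claim that

$$\sum_{t=1}^r\phi(i_t)\equiv r\phi(i_*)\pmod q\quad\Longrightarrow\quad i_1=\dots=i_r=i_* .\tag{6}$$

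Every coordinate on either side lies in $[0,r(g-1)]\subset[0,q)$, so the congruence is an equality of integer vectors. Since all norms are equal,

$$\sum_t\|\phi(i_t)-\phi(i_*)\|^2=2r\|\phi(i_*)\|^2-2\Big\langle\sum_t\phi(i_t),\phi(i_*)\Big\rangle=0 .$$

This proves (6).

**The root of unity.** Euler's theorem gives $\omega^q=1$ in $\mathbb Z_Q$, and Fermat's theorem gives $\omega\equiv\omega_0\pmod p$. For $y\not\equiv0\pmod q$, the element $\omega^y-1$ is thus a unit. It annihilates $\sum_{\xi\in\mathbb Z_q}\omega^{y\xi}$, so this sum is zero. Together with the definitions of $X$ and $Z$, this yields

$$X_xZ_y=\omega^{-\langle x,y\rangle}Z_yX_x,\qquad \operatorname{tr}(Z_yX_x)=\begin{cases}q^h&\text{if }x=y=0,\\0&\text{otherwise.}\end{cases}\tag{7}$$

**The trace.** Expand (3) over all choices of $i_1,\dots,i_r,i_*$ and $j_1,\dots,j_r,j_*$. Each term is a word in the $X$ and $Z$ matrices, tensored with $A_1(i_1)B_1(j_1)\cdots A_r(i_r)B_r(j_r)$. By (7), the word is a power of $\omega$ times $Z_yX_x$, where

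$$x=\sum_t\phi(i_t)-r\phi(i_*),\qquad y=\sum_t\phi(j_t)-r\phi(j_*).$$

By (6) and (7), its trace vanishes unless all the $i$-indices equal a single $i$ and all the $j$-indices equal a single $j$.

In that case, move every $Z$ to the left of every $X$. The factor $Z_{\phi(j)}$ from round $t$ passes $t$ copies of $X_{\phi(i)}$. The factor $Z_{-r\phi(j)}$ passes $t_0$ copies. The accumulated exponent of $\omega$ is

$$-\langle\phi(i),\phi(j)\rangle\Big(\frac{r(r+1)}2-rt_0\Big)=0 .$$

The word is therefore the identity, and the term contributes $q^hf(i,j)$. Summing gives $\operatorname{tr}\Pi=q^h\Phi$ in $\mathbb Z_Q$. Since $q$ is a unit and $0\le\Phi\le N^2<Q$, this determines $\Phi$.

**The factorization.** Let $F(\xi,\xi')=\omega^{\langle\xi,\xi'\rangle}$. Its inverse has entries $q^{-h}\omega^{-\langle\xi,\xi'\rangle}$. Both matrices are $h$-fold Kronecker powers of $q\times q$ matrices. Each is thus a product of $h$ matrices with $q$ nonzero entries per row. Since $FX_x=Z_xF$,

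$$\mathbf A_t=(F^{-1}\otimes I)\Big(\sum_iZ_{\phi(i)}\otimes A_t(i)\Big)(F\otimes I).$$

The middle factor is block diagonal, with block $\sum_i\omega^{\langle\phi(i),\xi\rangle}A_t(i)$ at position $\xi$. All its blocks are obtained by applying $F$ to $\sigma^2$ vectors, in $O(\sigma^2q^{h+1})$ ring operations. The matrices $\mathbf A_*$, $\mathbf B_t$ and $\mathbf B_*$ are handled in the same way.

We obtain $K=(r+1)(2h+2)$ factors of dimension $W=\sigma q^h\ge N$. Each has at most $W\max\{q,\sigma\}\le\sigma^2q^{h+1}$ nonzero entries. Since $q=O(rN^{1/(h-2)})$, the total is $O(J)$. Exhaustive search finds $\phi$, $p$ and $\omega_0$ within the same time bound. ∎

### B.3 Proof of Lemma 3

We describe arcs in the direction of the walks, so $x\to y$ means $y\in\mathcal I(x)$. A *dead end* is a new node with one predecessor and no successor. Identify the matrix indices with $\beta$-bit strings.

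**One entry.** For an integer $z\in[0,2^\beta)$ and each $i=0,\dots,\beta-1$, create the arcs

$$\alpha_i\to\alpha_i'\to\alpha_{i+1},\qquad\alpha_i\to\alpha_i''\to\alpha_{i+1},\qquad\zeta_i\to\zeta_i'\to\zeta_{i+1}.$$

Add $\alpha_i'\to\zeta_{i+1}$ if bit $i$ of $z$ is one. There are $2^i$ paths from $\alpha_0$ to $\alpha_i'$. Hence there are exactly $z$ paths from $\alpha_0$ to $\zeta_\beta$, all of length $2\beta$.

**The core.** Create nodes $(t,x)$ for $0\le t\le K$ and each index $x$. For every $t\ge1$, add the following.

- At $(t-1,x)$, root a depth-$\beta$ binary trie of the indices $y$ with $M_t(x,y)\neq0$, directed away from the root.
- At $(t,y)$, root a depth-$\beta$ binary trie of the indices $x$ with $M_t(x,y)\neq0$, directed toward the root.
- For each nonzero $M_t(x,y)$, insert the gadget for that integer. Identify its $\alpha_0$ and $\zeta_\beta$ with the corresponding leaves of the two tries.

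The core has layers $0,\dots,\Lambda$. Every node has at most two successors and at most two predecessors. There are exactly $M(x,y)$ paths from $(0,x)$ to $(K,y)$.

Add dead ends so that each core node outside the last layer has exactly two successors. A walk from $(0,x)$ now reaches $(K,y)$ with probability $2^{-\Lambda}M(x,y)$.

**The two graphs.** Root depth-$\beta$ tries of all $W$ indices at $u$ and at $v$, directed away from the roots. The tries share their leaves $w_x$ and are otherwise disjoint. Pad their internal nodes with dead ends to have two successors. Each walk then reaches each $w_x$ with probability $2^{-\beta}$.

For every $x$, add a node $z_x$ and the arcs $w_x\to(0,x)$ and $(K,x)\to z_x$. Also add a private path of $\Lambda+2$ arcs from $w_x$ to $z_x$, called the *bypass*. This is $G_1$. Obtain $G_0$ by deleting the last arc of every bypass. Both graphs are acyclic and satisfy the stated size and degree bounds.

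**The difference.** Use the same random choices in both graphs. The first meeting time can differ only if the walks meet for the first time at some $z_y$ in $G_1$, with at least one of them arriving by a bypass.

Such walks must have reached distinct leaves, since otherwise they met at time $\beta$. Distinct bypasses have distinct endpoints. So one walk took the bypass from $w_y$, and the other crossed the core from some $w_x$, with $x\ne y$, to $z_y$. Conversely, on this event the walks first meet at time $\beta+\Lambda+2$ in $G_1$, and never meet in $G_0$.

Either walk may take the bypass, so the event has probability

$$2\cdot2^{-2\beta}\cdot\tfrac14\cdot2^{-\Lambda}\sum_{x\ne y}M(x,y).$$

Equation (2) now gives (4).

Finally, $\mathbf 1^\top M\mathbf 1$ is computed by $K$ sparse matrix-vector products on $O(\beta K)$-bit integers. Estimate each SimRank value within one eighth of the coefficient in (4). Rounding then recovers the integer $\operatorname{tr}M$. ∎

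### B.4 Proof of Theorem 1

Choose $h$ with $3/(h-2)\le\theta/8$.

**(a), from OV.** Take $\kappa$ from the hypothesis with $\theta/2$ in place of $\theta$. Apply Lemma 1 with $b=\lceil(\theta/16)\log_2N\rceil$. Then $r$ is bounded by a constant and $\sigma\le2N^{\theta/16}$. Lemma 2 gives $K=O(1)$ matrices, with $J=O(N^{1+\theta/4})$ and entries of $O(\log N)$ bits.

Lemma 3 applies with $\beta=O(\log N)$. It produces graphs with $N\le n=\tilde O(N^{1+\theta/4})$, and it requires error $N^{-O(1)}$. Error $n^{-C}$ thus suffices for some constant $C$. An $O(n^{2-\theta})$-time algorithm would solve OV in time

$$\tilde O\big(N^{(1+\theta/4)(2-\theta)}\big)=O(N^{2-\theta/2}),$$

a contradiction.

**(a), from $k$-Cycle.** Take $k$ from the hypothesis with $\theta/2$ in place of $\theta$, and discard isolated nodes. Color the nodes uniformly at random with $k$ colors [3]. Let $M_t$ record the edges from color $t$ to color $t+1$ modulo $k$.

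If there is no $k$-cycle, then $\operatorname{tr}(M_1\cdots M_k)=0$. Otherwise the trace is positive with probability at least $k^{-k}$. Lemma 3 produces graphs with $\sqrt m\le n=O(m\log m)$, and it requires error $m^{-O(k)}$. A constant number of repetitions would detect the cycle in $O(m^{2-\theta/2})$ time, a contradiction.

**(b).** For BP-Pair, Lemmas 1–3 give $n=\tilde O(N^{1+\theta/8})\,\sigma^{O(1)}$ and $\log\frac1\varepsilon=O(\sigma\log(N\sigma))$. The total running time is therefore $N^{2-\theta/2}\sigma^{O(1)}$.

Orthogonality has a branching program of size $O(d)$, which gives the claim for OV. For satisfiability, split the variables into two halves and list the $N=O(2^{\nu/2})$ assignments to each half. CNFs and De Morgan formulas have branching programs of linear size. ∎

### B.5 Proof of Corollary 1

Choose a constant integer $\lambda$ with $2c^{\lambda/2}<1$. Start with a hard instance for the decay factor $c^\lambda$, on $n$ nodes. Add a complete binary tree of depth $a=\lceil\log_2n\rceil$, directed toward its root $u$. Add a path of length $a$ from a new node $v'$ to $v$. Then subdivide every arc into $\lambda$ arcs.

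Subdivision multiplies first meeting times by $\lambda$. Hence, for every leaf $u'$, the value $s(u',v')$ is $c^{\lambda a}=n^{-O(1)}$ times the original value. A larger constant $C$ compensates for this factor.

At most $2^{\lceil\ell/\lambda\rceil}$ paths of length $\ell$ end at any node $w$. Therefore

$$\sum_\ell c^{\ell/2}\sum_xP^\ell(x,w)\le\sum_\ell c^{\ell/2}2^{\lceil\ell/\lambda\rceil}=O(1),$$

so the graph belongs to the first class. For the second class, add a disjoint graph on $n$ nodes with out-degrees $\lfloor(n/j)^{1/\gamma}\rfloor$ for $j\in[n]$. It has $O(n)$ edges and changes none of the relevant similarities.

In both cases, the leaves form a constant fraction of all nodes. An algorithm with average expected time $O(n^{2-\theta})$ thus has expected time $O(n^{2-\theta})$ on a random leaf. Stop it after 100 times this bound. By Markov's inequality, it still succeeds with probability at least $2/3-1/100$. The median trick now contradicts Theorem 1(a). ∎

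### B.6 Proof of Theorem 2

Take the matrices from the OV reduction in B.4, and append an identity matrix so that $K$ is odd. Expand each matrix in binary. By multilinearity, it suffices to compute $\beta^K=\log^{O(1)}N$ traces of products of 0/1 matrices $M_1',\dots,M_K'$.

For one such product, form an undirected graph on $K$ copies of the index set. Join copy $t$ to copy $t+1$ modulo $K$ according to $M_t'$. Add isolated nodes so that the graph has $n=\Theta(J)$ nodes and $O(n)$ edges. Let $H$ be its adjacency matrix.

A closed walk of length $K$ has a net displacement among the copies that is both odd and divisible by $K$. All its steps therefore go in the same direction, and

$$\operatorname{tr}H^K=2K\operatorname{tr}(M_1'\cdots M_K').$$

The running-time calculation in B.4 proves item 1. The eigenvalues of $H$ have absolute value at most $n$. Knowing them within $n^{-K-2}$ thus determines $\operatorname{tr}H^K$ for large $n$, which proves item 2.

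For items 3 and 4, let $T=8n^{K+2}$. Add a root, joined to every node $x$ by an edge of weight $T-\deg(x)$. Deleting the root's row and column from the Laplacian leaves $TI-H$. Put $a_j=\operatorname{tr}H^j$, which is an integer in $[0,n^{j+1}]$. The effective resistances of the root edges sum to

$$\operatorname{tr}(TI-H)^{-1}=\sum_{j\ge0}a_jT^{-j-1}.$$

By the matrix-tree theorem, the logarithm of the weighted number of spanning trees is

$$\ln\det(TI-H)=n\ln T-\sum_{j\ge1}\frac{a_j}{jT^j}.$$

Either series, known within $T^{-K-1}/8$, determines $a_1,\dots,a_K$ in order. To find $a_j$, subtract the known terms and rescale so that its coefficient is one. The later terms contribute at most $2n^{K+2}/T=1/4$, and the input error contributes at most $1/8$. Rounding recovers $a_j$. Error $n^{-C}$ with $C=O(K^2)$ therefore suffices. ∎

### B.7 Proof of Lemma 4

We have $S_0=D_0$ and $S_i=D_i+cPS_{i-1}P^\top$. Let $w_\tau$ be the node at which the walks from $u$ and $v$ first meet. We claim that

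$$S_i(u,v)=\mathrm E\big[c^\tau\,(1+\Delta_{i-\tau}(w_\tau))\,;\ \tau\le i\big].\tag{8}$$

For $u=v$, this is the definition of $\Delta_i$. For $u\neq v$ and $i=0$, both sides vanish. For $u\ne v$ and $i\ge1$, it follows by induction after conditioning on the first step.

Subtract (2) from (8). The event $\tau>i$ contributes at most $c^{i+1}$. Also, $\Pr[\tau=\ell,\ w_\tau=w]\le P^\ell(u,w)P^\ell(v,w)$. This proves the error bound.

If $|\Delta_j|\le1$ for all $j\le i$, then (8) places all entries of $S_0,\dots,S_i$ in $[0,2]$. Hence $D_i(w)=S_i(w,w)-c(PS_{i-1}P^\top)(w,w)$ lies in $[-2,2]$, where $S_{-1}=0$. ∎

### B.8 Proof of Lemma 5

Induction on $\ell$ gives

$$P^\ell=\Psi_\ell+\sum_{j=1}^\ell P^{\ell-j}R_j .\tag{9}$$

All terms are nonnegative, so the rows of $\Psi_\ell$ sum to at most one. Each row therefore has at most $1/\rho$ nonzero entries. Computing $P\Psi_{\ell-1}$ takes $O(m/\rho)$ dictionary operations.

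Step 1 of Algorithm 1 flips a fair coin, and then either runs a walk or searches the prefix sums of a row of $\Psi_\ell$. The whole sample costs $\tilde O(1)$.

Conditional on $x$, equation (9) shows that $\sum_jR_j(w_{\ell-j},x)$ has mean $P^\ell(w,x)-\Psi_\ell(w,x)$. The output therefore has mean

$$\sum_xD(x)\big(P^\ell(w,x)+\Psi_\ell(w,x)\big)\big(P^\ell(w,x)-\Psi_\ell(w,x)\big),$$

as claimed. Every residue lies in $[0,\rho)$, which gives the bound $4L\rho$. ∎

### B.9 Proof of Theorem 3

**Error analysis.** We show by induction that $|\Delta_i(w)|\le\varepsilon_w$ for all $w$. For $i=0$, we have $\Delta_0=0$.

Suppose the bound holds in all iterations before $i$. By Lemma 4, the earlier diagonals have entries in $[-2,2]$. By Lemma 5 and Hoeffding's inequality, each estimate in iteration $i$ has error at most $(1-c)\varepsilon_w$, except with conditional probability $\delta/(nL^2)$. If all these estimates succeed, (5) gives

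$$|\Delta_i(w)|\le\sum_{\ell\ge1}c^\ell(1-c)\varepsilon_w\le\varepsilon_w .$$

There are at most $nL^2$ estimates, so the induction succeeds with probability at least $1-\delta$.

We have $P^\ell(u,w)\varepsilon_w\le\varepsilon'$ and $\sum_wP^\ell(v,w)\le1$. Lemma 4 thus bounds every output error by $c^{L+1}+\varepsilon'/(1-c)\le\varepsilon$.

**Query time analysis.** Since $\sum_w\mu(w)\le L+1$, there are at most $(L+1)/\rho$ hubs. The hub computations, the backward search and the reserve sums cost $\tilde O(m/\rho)$ in total. For the remaining nodes,

$$\sum_{w:\ \mu(w)\le\rho}n_w=\tilde O\Big(n+\frac{\rho^2}{\varepsilon^2}\sum_{w:\ \mu(w)\le\rho}\mu(w)^2\Big)=\tilde O\Big(n+\frac{\rho^3}{\varepsilon^2}\Big).$$

The total time is $\tilde O(m/\rho+\rho^3/\varepsilon^2)$. Substituting the value of $\rho$ gives $\tilde O(m+m^{3/4}/\sqrt\varepsilon)$.

**The index.** Run the same procedure with no hubs, with $\varepsilon_w=\varepsilon'$ for all $w$, and with $\rho=\min\{1,(m\varepsilon^2/n)^{1/3}\}$. Store $D_0,\dots,D_L$. This takes time

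$$\tilde O\Big(\frac m\rho+\frac{n\rho^2}{\varepsilon^2}\Big)=\tilde O\Big(m+\frac{m^{2/3}n^{1/3}}{\varepsilon^{2/3}}\Big).$$

With probability at least $1-\delta$, Lemma 4 now gives $|S_i(u,v)-s(u,v)|\le c^{i+1}+\varepsilon'/(1-c)$ for all $u,v$ and $i\le L$. Hence $S_Le_u$ answers the query for every source $u$.

Finally, $D_L(w)=1+\Delta_L(w)-c(PS_{L-1}P^\top)(w,w)$. Comparing this with the formula for $\eta(w)$ in Table 2 gives

$$|D_L(w)-\eta(w)|\le\varepsilon'+c\Big(c^L+\frac{\varepsilon'}{1-c}\Big)\le\varepsilon .\qquad∎$$
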